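\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\fire}[1]{\xrightarrow{#1}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\out}{\mathit{out}}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\without}{\backslash}

\title{On Zielonka's Theorem for Arbitrary Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For one-safe Petri nets, Zielonka's theorem says that a regular property of runs which ignores the order of concurrent transitions can be evaluated by the net itself: deterministically, with finite memory, and along the causal connections that are already there. We prove this for all finite place/transition systems. Places may be unbounded, transitions may be concurrent with themselves, and tokens have no names. Runs are understood in the \emph{collective token interpretation}, as Goltz-Reisig processes up to the swapping equivalence of Best and Devillers. We show that a function on such runs is computed by a finite automaton reading firing sequences if and only if it is computed by a deterministic finite colouring of tokens, whichever tokens the transitions happen to consume. The colouring can be chosen independently of the initial marking.
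\end{abstract}

\section{Introduction}

The subject of this paper is what a Petri net can find out about its own runs when its places may hold many tokens.

For one-safe nets the answer is classical. A run can be given as a \emph{process} \cite{Pet77}, which records the causal order of transition occurrences. It can also be given as a \emph{trace} \cite{Maz77}, a class of firing sequences that differ in the order of concurrent transitions. Zielonka's theorem \cite{Zie87} connects the two views. Take any property of traces that a finite automaton decides by reading a firing sequence. Then the net can decide it too, although no part of the net sees that sequence. It suffices to give each token a finite memory, which is updated deterministically by the transitions. Thus causality alone transports all information that finite-state properties of runs require.

For general place/transition systems the two views separate. The \emph{GR-processes} of Goltz and Reisig \cite{GR83} retain a causal order, at the price of recording which of several tokens a transition has taken. Best and Devillers \cite{BD87} remove this information by \emph{swapping} tokens. The resulting \emph{BD-processes} correspond to classes of firing sequences, and to the generalised traces of Hoogers, Kleijn and Thiagarajan \cite{HKT95}. Van Glabbeek, Goltz and Schicke \cite{GGS11a,GGS11b,GGS21} ask how adequate they are as a causal semantics. They show that BD-processes reflect conflict correctly in \emph{structural conflict nets}, and recall an example of Ochma\'nski showing that they do not in general. Here we take up the other half of the question, namely how BD-processes relate to causality. A BD-process has many causal orders, and an execution realises just one of them. Does that one always transport enough information to evaluate the finite-state properties of the BD-process?

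We briefly review what is known. Zielonka's theorem has several proofs \cite{MS97,GGMW10,AGKW24}, and simpler constructions exist for tree-like architectures, also reconfigurable ones \cite{HLP24,LMP26}. It has been carried over to message passing with bounded channels \cite{HMN05}. All these results concern a fixed set of named agents. Arnold \cite{Arn91} extended traces and asynchronous automata to a wider class of partial orders. Closest to our setting, Kuske and Morin \cite{KM02} use Zielonka's theorem to describe every recognisable language of generalised traces by a finite safe labelled net. Their languages are given by finite step transition systems, and the net is built for the purpose, whereas we have to work on the tokens of a given, possibly unbounded net. We know of no earlier result for arbitrary nets.

There is reason to doubt that one exists. The usual proofs let every event compute a summary of its causal past, by \emph{gossiping} \cite{MS97}. With unbounded FIFO channels, deterministic gossiping is impossible \cite{BFG18}. In nets it fails for a simpler reason. Let $t$ take one of two identical tokens and mark places $s$ and $s'$, and let $u$ consume from both. An occurrence of $u$ may have one or two occurrences of $t$ in its past, and it receives the same information in both cases. Naming the initial tokens does not help, since an unbounded net can create more tokens than there are names.

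We show that the theorem nevertheless holds for \emph{every} finite net. An \emph{observer} colours the tokens with finitely many colours. Initial tokens are blank, and the colours produced by a transition are a function of the colours it consumes. The observer cannot block a transition, add communication or influence the choice of tokens. Its verdict depends only on how often each coloured transition has fired, counted up to a threshold and modulo a constant. If all transitions have postplaces, it can be read from the final coloured marking instead. Our main result is that
\begin{quote}
a function on the firing sequences of a finite net is computed by an observer if and only if it is regular and depends only on the BD-process.
\end{quote}
Zielonka's theorem is the special case of one token per agent, and our proof does not use it. The converse direction is a short consequence of a separability theorem of Czerwi\'nski et al.\ \cite{CLM18}, which extends \cite{MNRS98}.

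In place of gossiping, we keep the record of each event on exactly one token, and send records towards the point where they can be multiplied together. The records form trees, as in the termination detection of Dijkstra and Scholten \cite{DS80}. They are ordered by the bounded time-stamps of Israeli and Li \cite{IL93}, with long cycles in place of triangles; dominating digraphs of large girth were used for another purpose in \cite{AHL15}. Several indistinguishable copies of a tree may be present, and their parts may get mixed up. The long cycles ensure that every such confusion is a swap. When the bookkeeping fails, we show that either a symmetry has been broken, or some place has held so many tokens that it can be ignored, in the spirit of Karp and Miller \cite{KM69}. Both can happen only boundedly often.

Sections~\ref{sec-nets} and~\ref{sec-proc} recall nets and their processes, and Section~\ref{sec-obs} introduces observers. Section~\ref{sec-tools} provides two combinatorial lemmas. We construct the basic observer in Section~\ref{sec-ledgers} and analyse its failures in Section~\ref{sec-alarms}. Section~\ref{sec-main} derives the main result.

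\section{Place/transition systems}\label{sec-nets}

All nets, multisets and processes in this paper are finite. We write $|M|$ for the cardinality of a multiset, and $\min(M,\theta)$ for its \emph{truncation} at $\theta\in\mathbb N$, taken pointwise.

\begin{definition}\rm
A \emph{net} $N$ consists of disjoint sets $S$ of \emph{places} and $T$ of \emph{transitions}, and multisets $\pre t,\post t\in\mathbb N^S$ for each $t\in T$.
\begin{itemize}
\item A \emph{marking} is a multiset $M\in\mathbb N^S$.
\item We write $M\fire{t}M'$ iff $\pre t\subseteq M$ and $M'=M-\pre t+\post t$, and extend this to words. The set of \emph{firing sequences} from $M$ is $\FS(N,M)$.
\item For $s\in S$, deleting $s$ yields the net $N\without s$ and the marking $M\without s$.
\end{itemize}
\end{definition}
Unlike \cite{GGS11a}, we keep the initial marking apart from the net. We also admit empty presets, because deleting places creates them.

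\begin{definition}\rm
Let $N$ be a net and $M$ a marking.
\begin{itemize}
\item Firing sequences $\sigma_1tu\sigma_2$ and $\sigma_1ut\sigma_2$ from $M$ are \emph{adjacent}, notation $\adj$, iff $M\fire{\sigma_1}M'$ with $\pre t+\pre u\subseteq M'$.
\item The reflexive and transitive closure of $\adj$ is called \emph{equivalence}.
\end{itemize}
\end{definition}
Equivalent sequences lead to the same marking, and remain equivalent when they are continued in the same way.

\section{Processes of place/transition systems}\label{sec-proc}

\begin{definition}\rm
Let $N$ be a net and $M$ a marking. A \emph{(GR-)process} $P$ from $M$ is an acyclic bipartite directed graph of \emph{tokens}, labelled by places, and \emph{events}, labelled by transitions, such that
\begin{itemize}
\item every token has at most one producing and at most one consuming event,
\item the \emph{initial} tokens, those without a producer, form the marking $M$, and
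\item the inputs and outputs of an event labelled $t$ form $\pre t$ and $\post t$, respectively.
\end{itemize}
\end{definition}

\begin{definition}\rm
Let $P$ be a process, with its events ordered by the existence of paths.
\begin{itemize}
\item A \emph{prefix} is a downward closed set of events. Its \emph{end} is the set of tokens that are initial or produced in it, and not consumed in it.
\item A set $U$ of events is \emph{convex} iff $e\le e'\le e''$ and $e,e''\in U$ imply $e'\in U$. A token \emph{enters} $U$ iff it is consumed but not produced in $U$. It \emph{leaves} $U$ iff it is produced but not consumed in $U$.
\item A \emph{linearisation} of $P$ is the sequence of labels along a linear extension of the order.
\end{itemize}
\end{definition}
A prefix is itself a process, and the remaining events form a process starting from its end. Every firing sequence is a linearisation of some process. Two linear extensions are connected by exchanges of neighbouring unordered events. Hence the linearisations of $P$ are equivalent firing sequences, and we write $[P]$ for their equivalence class.

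Best and Devillers showed that $[P]=[P']$ iff $P$ and $P'$ are swapping equivalent \cite{BD87}; see also \cite{GGS11b}. We therefore regard $[P]$ as the \emph{BD-process} of $P$. Our proofs use only the description by firing sequences.

\begin{definition}\rm
Let $P$ be a process and $k,w\in\mathbb N$.
\begin{itemize}
\item $P$ is \emph{$w$-bounded} iff no sequence in $[P]$ visits a marking with more than $w$ tokens.
\item $P$ is \emph{$k$-rooted} iff each transition labels at most $k$ minimal events.
\item $P$ is \emph{sink-free} iff each event has an output.
\end{itemize}
\end{definition}

\begin{observation}\label{obs-convex}\rm
Let $P$ be $w$-bounded and $U$ convex. Then at most $w$ tokens enter $U$, and at most $w$ tokens leave $U$.
\end{observation}
Indeed, if $D$ is the downward closure of $U$, these tokens lie in the ends of the prefixes $D\setminus U$ and $D$, respectively.

\section{Observers of place/transition systems}\label{sec-obs}

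An \emph{automaton} for $N$ has a finite set $Q$ of states, a right action $(q,\sigma)\mapsto q\sigma$ of $T^*$, and a map $\out$ from $Q$ to a finite set $V$.

\begin{definition}\rm
Let $N$ be a net, $M$ a marking and $f:\FS(N,M)\to V$.
\begin{itemize}
\item $f$ is \emph{regular} iff there are an automaton and a state $q_0$ with $f(\sigma)=\out(q_0\sigma)$ for all $\sigma\in\FS(N,M)$.
\item $f$ is \emph{invariant} iff it agrees on adjacent sequences, that is, iff it is a function of the BD-process.
\end{itemize}
\end{definition}
The set $\FS(N,M)$ itself need not be a regular language.

\begin{definition}\rm
Let $N$ be a net. An \emph{observer} $O$ of $N$ consists of a finite set $C$ of \emph{colours}, one of them called \emph{blank}, and a function $\delta$ as follows.
\begin{itemize}
\item A \emph{type} is a pair $(t,X)$, where $t\in T$ and $X$ is a multiset over $S\times C$ that projects to $\pre t$.
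\item $\delta(t,X)$ is a multiset over $S\times C$ that projects to $\post t$.
\item The net $N^O$ has places $S\times C$. Its transitions are the types $(t,X)$, with preset $X$ and postset $\delta(t,X)$.
\item A \emph{lifting} of a process or firing sequence of $N$ is one of $N^O$ that projects to it and starts with blank tokens only.
\end{itemize}
\end{definition}
Every process has a lifting, with the same causal order. The only freedom concerns several tokens put on one place by one event: the observer fixes their colours, but not which of them is used for what. Observers are a form of top-down deterministic DAG automata \cite{BlD19}.

\begin{definition}\rm
Let $O$ be an observer of $N$ and $\theta\ge1$.
\begin{itemize}
\item The \emph{$\theta$-census} of a lifting records, for each type, the numbers $\min(m,\theta)$ and $m\bmod\theta$, where $m$ is the number of its occurrences.
\item $f:\FS(N,M)\to V$ is \emph{observable} iff there are $O$, $\theta$ and a \emph{readout} from $\theta$-censuses to $V$ that returns $f(\sigma)$ for every lifting of every $\sigma\in\FS(N,M)$.
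\end{itemize}
\end{definition}
The $\theta$-censuses form a finite commutative monoid. We often omit $\theta$, as it may be replaced by any multiple.

\begin{proposition}\label{pr-easy}\rm
Let $f$ be observable. Then $f$ is invariant and regular.
\end{proposition}
\begin{proof}
Given adjacent sequences $\sigma_1tu\sigma_2$ and $\sigma_1ut\sigma_2$, lift $\sigma_1$ and let $t$ and $u$ consume disjoint tokens of the coloured marking reached. Both orders lead to the same coloured marking, from which we lift $\sigma_2$. The two liftings have the same census, so $f$ is invariant.

For $v\in V$, consider the product of $N^O$ with a finite control that keeps the census. Label each type $(t,X)$ by $t$, and accept when the readout is $v$. This is a finitely branching well-structured transition system with an upward closed set of final states, and its language is $f^{-1}(v)$. Any two disjoint languages of such systems are separated by a regular language \cite{CLM18}. The product of automata for the separators of all pairs $f^{-1}(v),f^{-1}(v')$ computes $f$.\qed
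\end{proof}

Observers can be combined in two ways. First, finitely many of them can run side by side, on tuples of colours. Secondly, they can run one after the other. Suppose that some types of $O$ are declared to be \emph{alarms}. In a lifting of $P$, the events that are not above or equal to an alarm form a prefix $P_0$, the \emph{quiet part}. The other events form a process $P_1$, the \emph{rest}, whose minimal events are alarms. With one more bit per token, each event knows to which part it belongs. So a second observer can run on $P_1$, treating the end of $P_0$ as blank and reading the types assigned by $O$. The census of the combined observer yields the censuses of both parts, and that of the minimal events of $P_1$.

\section{Time-stamps and loads}\label{sec-tools}

For $p\ge3$ and $r\ge0$, a \emph{stamp} is an element of $\Gamma=(\mathbb Z/p\mathbb Z)^r$. We write $\alpha\to\beta$ iff $\alpha\ne\beta$ and $\beta_i=\alpha_i+1$ at the first coordinate $i$ where they differ. For $p=3$, the following lemma is the construction of \cite{IL93}.

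\begin{lemma}\label{lem-stamps}\rm
The relation $\to$ has no cycle of length less than $p$. Moreover, there is a set of \emph{valid} lists of stamps such that
\begin{itemize}
\item in a valid list, $\alpha\to\beta$ whenever $\alpha$ stands before $\beta$,
\item lists of length at most $1$, and sublists of valid lists, are valid, and
\item a valid list of length at most $r$ can be extended at its end to a valid list.
\end{itemize}
\end{lemma}
\begin{proof}
Along a cycle, the first coordinate grows by $0$ or $1$ in each step. If the cycle is shorter than $p$, that coordinate is constant. Continue with the next one.

Valid lists are defined by induction on $r$. For $r=0$ they are the lists of length at most $1$. For $r>0$ they are the lists of length at most $r+1$ that consist of $i\Lambda$ followed by $(i+1)\Lambda'$. Here $\Lambda,\Lambda'$ are valid for $r-1$, and $i\Lambda$ puts $i$ in front of each stamp of $\Lambda$. The first two properties are clear. A non-empty valid list of length at most $r$ can be written with $\Lambda'$ non-empty. If $|\Lambda'|<r$, extend $\Lambda'$. Otherwise $\Lambda$ is empty, and we append any stamp beginning with $i+2$.\qed
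\end{proof}

An observer does not know which output of an event will be used next, so it cannot steer a record to its destination. The next lemma shows that it suffices to spread the records evenly.

\begin{lemma}\label{lem-loads}\rm
For all $w\ge1$ and $\kappa\ge0$ there is a number $B$ with the following property. Let $P$ be a $w$-bounded process. Let each token have a \emph{load} in $\mathbb N$ and each event a \emph{gain} in $\mathbb N$, and let some events be called \emph{drains}. Assume that
\begin{enumerate}
\item initial tokens and outputs of drains have load $0$, and drains have gain $0$,
\item the loads on the outputs of an event differ by at most $1$, and their sum is at most the gain plus the loads on the inputs, and
\item the gains in a convex set without drains add up to at most $\kappa$.
\end{enumerate}
Then no load exceeds $B$.
\end{lemma}
\begin{proof}
The assumptions pass to prefixes, so it suffices to bound the total load on the end of $P$. Enumerate the drains $e_1,e_2,\ldots$ compatibly with the causal order. The \emph{layer} $U_i$ consists of the events $\le e_i$ that lie in no earlier layer. It is convex, and its only drain is its greatest element $e_i$. We execute the layers in turn. The events left over afterwards increase the total load by at most $\kappa$.

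Put $\varepsilon=w^{-w}$. We first show:
\begin{equation}\label{eq-layer}
\text{a layer entered by load $x$ increases the total load by at most }\kappa+1-\varepsilon x.
\end{equation}
The \emph{loss} of an event is its gain plus its input load minus its output load. While executing the layer, let $Y$ be the sum of the losses so far and the loads on the present tokens that will be consumed in the layer. Initially $Y=x$. An event changes $Y$ by its gain minus the load on those of its outputs that leave the layer. So $Y$ decreases only at events other than $e_i$ that have such an output, and there are at most $w$ of these. Each has at most $w$ outputs, of which at least one is consumed in the layer. By even splitting, it replaces $Y$ by at least $\lfloor Y/w\rfloor$. In the end $Y$ is the total loss, which therefore is at least $\lfloor\varepsilon x\rfloor$. The total gain is at most $\kappa$, and (\ref{eq-layer}) follows.

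Give each token that is present between two layers one of $w$ \emph{slots}, which it keeps, so that tokens present together have different slots. A layer \emph{touches} the slots of the tokens that enter or leave it. The number $x$ in (\ref{eq-layer}) is the load on these slots just before the layer. We construct $G(i)\ge0$ such that consecutive layers which together touch at most $i$ slots increase the total load by at most $G(i)$. Take $G(0)=0$.

Consider consecutive layers that touch $i$ slots. Cut them into \emph{phases}, each as short as possible while touching all $i$ slots, and a remainder touching fewer. In a phase, at most $i$ layers touch some slot for the first time, and the last layer is one of them. The other layers form at most $i$ stretches, each touching fewer than $i$ slots. Let $A=i(G(i-1)+\kappa+1)$. If the $i$ slots carry load $y$ before the phase, then by (\ref{eq-layer}) they carry at most
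\[ y+A-\varepsilon y\le\max(y,A/\varepsilon) \]
after it. Thus $G(i)=A/\varepsilon+G(i-1)$ will do, and we take $B=G(w)+\kappa$.\qed
\end{proof}

\section{Anonymous tokens can keep a record of the run}\label{sec-ledgers}

In this section and the next, we fix a net $N$, a morphism $h$ from $T^*$ to a finite monoid $H$, and numbers $k,w\ge1$. We construct an observer with alarms for $k$-rooted sink-free processes. Let $B$ be an integer given by Lemma~\ref{lem-loads} for $w$ and $\kappa=w^2$, and put
\begin{gather*}
R=2w(B+1),\qquad L=(w+2)R+1,\qquad r=L+\max_{t\in T}|\post t|,\\
n=k|T|(r+1)^{w+2},\qquad p=nr+w+3 .
\end{gather*}
We use the stamps for these $p$ and $r$. We also order $T$ linearly, and write $t\to u$ if $t$ precedes $u$.

The idea is easiest to see for $k=1$. Each non-blank token owns a \emph{ledger}, and the ledgers form trees. A ledger describes a part of the run as a sequence of finished pieces and holes, and each hole is being filled by a child ledger. When tokens meet, the event is entered in the ledger that is furthest ahead. The other ledgers are retired and sent back to their ancestors. For $k>1$ there are several copies of each tree, and a ledger may arrive at the wrong copy. For this reason the pieces have labelled interfaces.

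\begin{definition}\rm
An \emph{address} is a word in $T\Gamma^*$. We write $\sqsubseteq$ for the prefix order, and $a|_j$ for the prefix of $a$ of length $j$. We write $b\prec a$ iff there are a word $c$ and letters $\beta\to\alpha$ with $c\beta\sqsubseteq b$ and $c\alpha\sqsubseteq a$.
\begin{itemize}
\item A \emph{block} has a \emph{value} in $H$ and multisets of \emph{inputs} and \emph{outputs}. These are pairs $(s,\ell)$ of a place and a \emph{label}, which is an address, $\bot$ or $\top$.
\item A \emph{ledger} has an address $c$ and a non-empty valid list of stamps. Each stamp $\alpha$ of the list is either \emph{open} or holds a block, whose \emph{position} is $c\alpha$. The last stamp holds a block.
\item A non-blank colour consists of one \emph{owned} ledger, a multiset of \emph{stored} ledgers, and a multiset of \emph{parcels}. A parcel is a non-empty multiset of ledgers, together with a \emph{level} in $\mathbb N$. The \emph{address of a token} is that of the ledger it owns.
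\item A colour is \emph{oversized} iff it contains more than $n$ ledgers, an address of a ledger longer than $w+1$, a list longer than $L$, or a block with more than $w$ inputs or more than $w$ outputs.
\end{itemize}
\end{definition}

\begin{definition}\rm
Let $(t,X)$ be a type.
\begin{itemize}
\item A non-blank input with address $a$ is the \emph{winner} iff the address $b$ of every other non-blank input satisfies $b\prec a$, or $a\beta\sqsubseteq b$ for some $\beta$ that is open in the ledger owned by the former.
\item The other non-blank inputs are then \emph{losers}. The \emph{level} of a loser is the length of the longest common prefix of $a$ and $b$.
\item The type is an \emph{alarm} iff it has an oversized input, or has non-blank inputs but no winner.
\end{itemize}
\end{definition}
There is at most one winner, since $\to$ has no cycles of length $2$. The outputs of alarms, and of events above them, receive a dummy colour. For the other types with $\post t=\{s_1,\ldots,s_m\}$, $m\ge1$, the function $\delta$ is given by a \emph{firing} followed by \emph{reductions}. All choices are made by some fixed rule.

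\begin{definition}\rm\label{df-firing}
A \emph{firing} consists of the following steps.
\begin{enumerate}
\item If all inputs are blank, create a ledger with address $t$ and a single stamp, holding a block of value $1$ without inputs or outputs. Treat it as the winner's ledger. In any case, let $a$ be the address of the winner's ledger, $\alpha$ its last stamp, and $Z$ the block at $\alpha$.
\item For each loser, on place $s$ with address $b$ and level $j$, change the output $(s,\top)$ in the ledger it owns to $(s,b|_{j+1})$, and add the input $(s,b|_{j+1})$ to $Z$. For each blank input on a place $s$, add the input $(s,\bot)$ to $Z$. Delete the output of $Z$ labelled $\top$, if any, and add outputs $(s_i,a\alpha)$ for $i=1,\ldots,m$. Multiply the value of $Z$ on the right by $h(t)$.
\item Extend the winner's list validly by stamps $\beta_1,\ldots,\beta_m$. Let $Z_i$ be the block of value $1$ with input $(s_i,a\alpha)$ and output $(s_i,\top)$. For $i<m$, the stamp $\beta_i$ is open, and the $i$-th output token owns a new ledger with address $a\beta_i$ and a single stamp, holding $Z_i$. The stamp $\beta_m$ holds $Z_m$. The $m$-th output token takes over the ledgers owned and stored by the winner.
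\item For each loser of level $j$, pack its owned and stored ledgers, and the contents of its parcels of level $>j$, into one new parcel of level $j$. Now pool all parcels. The contents of those of level $|a|$ are stored by the $m$-th output token. For each $j<|a|$, those of level $j$ are dealt out to the $m$ output tokens as evenly as possible.
\end{enumerate}
\end{definition}

\begin{definition}\rm
The following \emph{reductions} are applied, as long as possible, to the ledgers owned or stored by an output token.
\begin{itemize}
\item \emph{Fuse.} Suppose that in a ledger with address $c$, consecutive stamps $\alpha,\alpha'$ both hold blocks. Suppose also that each pair $(s,c\alpha)$ occurs in this ledger equally often as an input and as an output. Merge the two blocks into one at $\alpha'$: multiply the values in this order, and add the inputs and the outputs, but cancel each input $(s,c\alpha)$ of the second block against an output $(s,c\alpha)$ of the first. Delete $\alpha$ from the list, and rename the remaining labels $c\alpha$ in this ledger to $c\alpha'$.
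\item \emph{Close.} Suppose that a stored ledger with address $c\alpha$ has a single stamp $\gamma$, whose block $Z$ has no output labelled $c\alpha\gamma$. Suppose also that $\alpha$ is open in an owned or stored ledger with address $c$, whose list contains every $\beta$ for which $c\beta$ is an input label of $Z$. Let $\alpha$ hold $Z$ in the second ledger, and delete the first.
\end{itemize}
\end{definition}
Each reduction removes a block or a ledger, so this terminates.

For the remainder of this section and the next, let $P$ be a $k$-rooted sink-free process from $M$. Fix a lifting, with quiet part $P_0$. We execute $P_0$ in some order, and consider all ledgers on all tokens present, including those in parcels.

\begin{lemma}\label{lem-inv}\rm
The following hold after each firing and each reduction.
\begin{enumerate}
\item[(a)] At most $k$ ledgers have address $t$, for each $t\in T$. For each address $c$, the number of ledgers with address $c\alpha$ equals the number of ledgers with address $c$ in which $\alpha$ is open.
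\item[(b)] Let a block have position $x$. Each of its output labels is $\top$ or a prefix of $x$. Each of its input labels is $\bot$ or of the form $c\beta$, where $c\alpha\sqsubseteq x$ and $\beta\to\alpha$ for some $\alpha$. If here $c$ is the address of the block's ledger, then $\beta$ stands before $\alpha$ in the list of that ledger.
\item[(c)] For each address $\ell$, the pair $(s,\ell)$ occurs equally often as an input and as an output. A ledger owned by a token on $s$ has one output labelled $\top$, namely $(s,\top)$ in its last block. Other ledgers have none.
\item[(d)] If $\alpha$ is open in a ledger with address $c$, then some block after $\alpha$ in that ledger has an input label $c\beta$ with $\beta$ before $\alpha$ in the list.
\item[(e)] On a token with address $a$, the addresses of stored ledgers properly extend $a$. Each parcel has a level $j<|a|$, and the addresses of its ledgers have a common prefix of length $j+1$ that extends $a|_j$.
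\end{enumerate}
\end{lemma}
\begin{proof}
(a) Ledgers with address $t$ are created only by minimal events. Any other ledger is created when a stamp is opened, and deleted when that stamp is closed.

(b) The inputs added in Step~2 have the required form by the definition of a winner, as $\alpha$ is the last stamp. Those of Step~3 have it since $\alpha\to\beta_i$. Fusing replaces a stamp by its successor in a valid list, after cancelling the inputs that would violate (b). When closing, $Z$ has no output label $\top$ or $c\alpha\gamma$, and no input label $c\alpha\beta$, since no stamp stands before $\gamma$. An input label $c\beta$ has $\beta\to\alpha$ and $\beta$ in the list, so $\beta$ stands before $\alpha$.

(c) Inputs and outputs labelled by addresses are created, renamed and cancelled in equal numbers. The claim on $\top$ is immediate from Steps~2 and~3.

(d) For the stamps opened in Step~3, take $Z_m$. Inputs disappear from a ledger only by fusing. Fusing moves nothing across an open stamp, and cancels only inputs whose label refers to the immediately preceding stamp.

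(e) A loser of level $j$ shares $a|_j$ with the winner, and all ledgers packed into its new parcel have addresses extending $b|_{j+1}$.\qed
\end{proof}

By (a), the number of ledgers with a given address is at most $k$, and does not grow when the address is extended. A winner is never oversized. So addresses of ledgers have length at most $w+2$ and lists have length at most $r$, which also shows that Step~3 is possible. By (a) there are thus at most $n$ ledgers, and fewer than $p$ stamps are in use. By (b) and (e), labels and levels are bounded as well. Hence only finitely many colours that are not oversized are needed. Together with the colours produced from them, they form a finite set $C$. Types that cannot arise in the situation above are treated arbitrarily.

By Lemma~\ref{lem-stamps}, the stamps in use admit a linear order containing $\to$. Fix one, and \emph{sort} all blocks lexicographically by position, breaking ties arbitrarily. The blocks whose position extends an address $c$, or equals it, form an interval $I(c)$. By (b), outputs labelled $\ell$ belong to blocks in $I(\ell)$, and inputs labelled $\ell$ belong to blocks after $I(\ell)$. By (c), we can match the outputs labelled by addresses bijectively with the inputs so labelled, preserving place and label. We call such a matching a \emph{wiring}, and its pairs \emph{wires}. All wires run forwards in the sorted sequence.

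\begin{lemma}\label{lem-sound}\rm
After the execution of $P_0$, the product of the values of the sorted blocks is $h(\sigma)$ for some $\sigma\in[P_0]$.

If $P_0$ is $w$-bounded, then for any wiring at most $w$ wires cross each gap of the sorted sequence, and each block has at most $w$ inputs and at most $w$ outputs.
\end{lemma}
\begin{proof}
For the proof only, we attach to each block a process and one of its linearisations. The initial tokens of the process correspond to the inputs of the block, its end corresponds to the outputs, and $h$ maps the linearisation to the value. The block of Step~1 gets the empty process, and each $Z_i$ gets a single token. Step~2 appends an event labelled $t$, which consumes the token of the deleted output, if any, and new initial tokens for the new inputs. Fusing glues two processes along the cancelled pairs and concatenates the linearisations.

Given a wiring, glue all these processes along the wires, and add the tokens of $M$ that are still unconsumed. As wires run forwards, the result is a process $P'$ from $M$. The concatenation $\sigma$ of the attached linearisations, in sorted order, is a linearisation of $P'$ whatever the wiring. So $[P']$ does not depend on the wiring.

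We show by induction that $[P']$ contains the sequence $\tau$ of transitions fired so far. For a firing of $t$, extend any wiring by the evident new wires. The new glued process is the old one with an event labelled $t$ appended, so its class contains $\tau t$. Before fusing, choose a wiring that matches the labels $c\alpha$ of the ledger concerned among themselves, in accordance with the cancellation. This is possible because they are balanced. The wiring induces one after fusing that yields the same process. Closing only moves a block. Hence in the end $\sigma\in[P_0]$.

The wires crossing a gap are distinct tokens of a marking visited by $\sigma$. So are the inputs of a block, and so are its outputs. This proves the second claim.\qed
\end{proof}

\section{Alarms break symmetry}\label{sec-alarms}

We now show that, in a $w$-bounded quiet part, the $k$ copies cannot all fail in the same way. Throughout this section $P_0$ is $w$-bounded. The letters (a)--(e) refer to Lemma~\ref{lem-inv}.

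\begin{lemma}\label{lem-parcels}\rm
No token of $P_0$ carries more than $B$ parcels of the same level.
\end{lemma}
\begin{proof}
Fix a level $j$, and let the load of a token be its number of parcels of level $j$. The drains are the events whose inputs are all blank, and those whose winner has an address of length at most $j$. The gain of any other event is its number of losers of level $j$. The first two assumptions of Lemma~\ref{lem-loads} hold by Step~4.

Let $U$ be a convex set without drains. The \emph{key} of an event in $U$ is $a|_{j+1}$, where $a$ is the address of its winner. It is a prefix of the addresses of all outputs. Following winners backwards, we see that each key is a prefix of the address of a token entering $U$. So there are at most $w$ keys. If an output of $e\in U$ is consumed by $e'\in U$, their keys are equal or related by $\prec$. Since $w<p$, the relation $\prec$ has no cycle among the keys. Hence the events of $U$ with a given key form a convex set. A loser of level $j$ enters that set, because its address does not begin with the key. By Observation~\ref{obs-convex}, the total gain in $U$ is at most $w^2$.\qed
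\end{proof}

\begin{lemma}\label{lem-depth}\rm
At the end of $P_0$, every ledger has an address of length at most $w+1$.
\end{lemma}
\begin{proof}
Let $a$ be the address of a ledger, and $1\le i<|a|$. By (a), the letter $\alpha$ following $a|_i$ in $a$ is open in some ledger with address $a|_i$. By (d), that ledger has a block after $\alpha$ with an input label $a|_i\beta$, where $\beta\to\alpha$. The wire to this input starts before $I(a)$ and ends after it. These $|a|-1$ wires have different labels, so $|a|-1\le w$ by Lemma~\ref{lem-sound}.\qed
\end{proof}

Call an address \emph{full} if $k$ ledgers have it at the end of $P_0$. By (a), the non-empty prefixes of a full address are full. Moreover, if $c\alpha$ is full then $\alpha$ is open in \emph{every} ledger with address $c$.

\begin{lemma}\label{lem-list}\rm
Let the end of $P_0$ contain $k$ tokens of the same non-blank colour. Then the list of the ledger they own has length at most $L$.
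\end{lemma}
\begin{proof}
Let $c$ be their address, and $D$ the set of addresses of the ledgers they own or store. Each address in $D$ is full, and the ledgers with that address are exactly the $k$ identical copies on these tokens. No reduction applies to these tokens.

\smallskip\noindent\emph{Claim 1. If $\alpha$ is open in the ledger with address $c$, then some full address $d\sqsupseteq c\alpha$ is not in $D$.}

Suppose not. The address $c\alpha$ is full, hence in $D$. If its ledger has an open stamp $\beta$, then $c\alpha\beta$ is full, hence in $D$, and so on. We arrive at a stored ledger without open stamps, with an address $d=d'\alpha'$, such that $d'\in D$ and $\alpha'$ is open in the ledger with address $d'$. By (a), no ledger has an address properly extending $d$. By (b), labels of the form $d\beta$ therefore occur only in the $k$ copies of this ledger. By (c), they are balanced within each copy. As fusing does not apply, the list is a single stamp $\gamma$. By (b) its block has no input labelled $d\gamma$, and hence no such output.

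Let $d'\beta$ be an input label of this block. It is an output label of some block in $I(d'\beta)$. Either that block sits at $\beta$ in a ledger with address $d'$, or it lies in a ledger whose address has the prefix $d'\beta$. In the latter case $\beta$ is open in a ledger with address $d'$. All ledgers with address $d'$ are equal, so in both cases $\beta$ is in their list. Thus closing applies, a contradiction.

\smallskip\noindent\emph{Claim 2. At most $R$ stamps are open in the ledger with address $c$.}

Consider the last firing that creates a ledger with address $c$. From then on, the ledgers with address $c$ are the $k$ final ones. They are owned throughout, since a ledger that has ceased to be owned is never owned again. Before that firing, fewer than $k$ ledgers had address $c$, and so fewer than $k$ had any given address extending $c$. For each open $\alpha$, Claim~1 thus provides a final ledger $y_\alpha$ whose address extends or equals $c\alpha$ and is not in $D$, and which was created in that firing or later.

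Call a ledger \emph{inside} if it is on a token whose address has the prefix $c$, and is not in a parcel of level less than $|c|$. The ledger $y_\alpha$ is inside when it is created. By Step~4, it stays inside until its token is a loser of level less than $|c|$. Call a loser an \emph{exit} if its address has the prefix $c$, its level is less than $|c|$, and it is consumed after the firing considered. The address of an exit properly extends $c$, as the ledgers with address $c$ remain owned. If $y_\alpha$ is still inside at the end, the address of its token also properly extends $c$, because the address of $y_\alpha$ is not in $D$.

On a token whose address properly extends $c$, the addresses of inside ledgers have at most $B+1$ different letters following $c$. Indeed, by (e) each parcel of level $|c|$ contributes one letter, and all other inside ledgers contribute the same letter. There are at most $B$ such parcels by Lemma~\ref{lem-parcels}. At the end there are at most $w$ tokens. So it remains to show that there are at most $w$ exits.

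In Step~2, each exit yields an output labelled by a prefix of $c$, in a block of $I(c)$. Fusing in a ledger whose address has the prefix $c$ affects only longer labels. Closing keeps the block in $I(c)$, since no ledger with address $c$ is deleted. Hence all these outputs are still in $I(c)$ at the end. Their wires end after $I(c)$, so there are at most $w$ of them by Lemma~\ref{lem-sound}. This proves Claim~2.

\smallskip
At most $R+1$ stamps hold a block and are last or followed by an open stamp. Finally, let $\alpha$ and its successor both hold blocks. As $\alpha$ is not open, all outputs labelled $c\alpha$ lie in the $k$ ledgers with address $c$. As fusing does not apply, (c) shows that some input labelled $c\alpha$ lies in another ledger. By (b), the address of that ledger has a prefix $c\beta$ with $\alpha\to\beta$, and $\beta$ is open by (a). The wire to this input crosses the gap just before $I(c\beta)$. So each open $\beta$ accounts for at most $w$ such stamps $\alpha$. In total the list has at most $R+(R+1)+wR=L$ stamps.\qed
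\end{proof}

We can now sum up the last two sections.

\begin{proposition}\label{pr-stage}\rm
Let $N$ be a net, $h:T^*\to H$ a morphism to a finite monoid, and $k,w\ge1$.

There is an observer with alarms such that, for every lifting of a $k$-rooted sink-free process, with quiet part $P_0$ and rest $P_1$,
\begin{enumerate}
\item the census determines $h(\sigma)$ for some $\sigma\in[P_0]$, as well as the change of marking caused by $\sigma$, and
\item if $P_0$ is $w$-bounded, each type occurs fewer than $k$ times among the minimal events of $P_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
``1'': The end of $P_0$ has at most $n$ non-blank tokens. For $\theta>n$, the number of those with a given place and colour is determined by the numbers of occurrences of types in $P_0$ modulo $\theta$. So the census determines all blocks. Lemma~\ref{lem-sound} gives $h(\sigma)$, and the change of marking is the sum of all outputs minus all inputs.

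``2'': Suppose that $k$ minimal events of $P_1$ have the same type. They are alarms, and they consume disjoint sets of tokens from the end of $P_0$. So each of their input colours occurs $k$ times in that end. None of these colours is oversized. There are at most $n$ ledgers altogether, blocks are small by Lemma~\ref{lem-sound}, and addresses are short by Lemma~\ref{lem-depth}. Owned lists are short by Lemma~\ref{lem-list}. Any other list was short when its owner was consumed, and has not grown since.

It remains to find a winner, given that there are non-blank inputs. Their addresses are full. They are distinct, as otherwise $2k$ ledgers would have the same address. For any address $c$, the letters that follow $c$ in these addresses are open in every ledger with address $c$, and hence linearly ordered by $\to$. The first letters are linearly ordered as well. Start with the empty word, and repeatedly append the greatest available letter until the address $a$ of an input is reached. Any other input address $b$ either has branched off earlier, so that $b\prec a$, or continues $a$ by an open stamp. Thus there is a winner, and the type is not an alarm, a contradiction.\qed
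\end{proof}

\section{Observers fit all nets}\label{sec-main}

To remove the restrictions of Proposition~\ref{pr-stage}, we follow the state of an automaton, up to differences that no continuation can reveal.

\begin{definition}\rm
Let $N$ be a net with an automaton, $q,q'$ states and $M$ a marking.
\begin{itemize}
\item $q\approx_Mq'$ iff $\out(q\rho)=\out(q'\rho)$ for all $\rho\in\FS(N,M)$.
\item $(q,M)$ is \emph{invariant} iff $\sigma\mapsto\out(q\sigma)$ is invariant on $\FS(N,M)$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs-states}\rm
Let $M\fire\sigma M'$.
\begin{enumerate}
\item[(a)] If $q\approx_Mq'$ then $q\sigma\approx_{M'}q'\sigma$.
\item[(b)] If $(q,M)$ is invariant, then so is $(q\sigma,M')$, and $q\sigma\approx_{M'}q\sigma'$ for all $\sigma'$ equivalent to $\sigma$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem-sat}\rm
Let $N$ be a net with an automaton. There is a $K\ge1$ such that
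\begin{enumerate}
\item $\approx_M$ and the invariance of $(q,M)$ depend on $M$ only through $\min(M,K)$, and
\item if $(q,M)$ is invariant and $M(s)\ge K$, then $(q,M\without s)$ is invariant in $N\without s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed states, the markings with $q\not\approx_Mq'$ form an upward closed set, and so do those for which $(q,M)$ is not invariant. By Dickson's lemma these sets have finitely many minimal elements. Let $K$ bound their entries. This gives the first claim. Two sequences that are adjacent in $N\without s$ from $M\without s$ are adjacent in $N$ once enough tokens are added to $M$ on $s$. If $M(s)\ge K$, this does not change $\min(M,K)$, which gives the second claim.\qed
\end{proof}

\begin{definition}\rm
Let $N$ be a net with an automaton. A \emph{tracker} for a class of processes consists of an observer, a number $\theta$ and a readout with the following property. Let $P$ be a process in the class, from $M$ to $M'$, and let $(q,M)$ be invariant. Given $q$, $\min(M,\theta)$ and the $\theta$-census of any lifting of $P$, the readout returns a state $q'$ with $q'\approx_{M'}q\sigma$ for $\sigma\in[P]$.
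\end{definition}
By Observation~\ref{obs-states}(b), the choice of $\sigma$ is immaterial.

\begin{theorem}\label{thm-track}\rm
Let $N$ be a net with an automaton.

There is a tracker for the class of all processes of $N$.
\end{theorem}
\begin{proof}
We use induction on $|S|$, for all nets and automata at once. Let $K$ satisfy Lemma~\ref{lem-sat} for $N$ and for all nets $N\without s$. Let $h$ map each word to its action on $Q$. We take $\theta$ to be a sufficiently large multiple of $|Q|!$ and of the moduli of all observers used. Then $\min(m,\theta)$ and $m\bmod\theta$ determine $h(t^m)$. Whenever we distinguish cases, the observers for all cases run side by side, and the readout selects the right one.

We repeatedly use the following consequence of the induction hypothesis. Let $P$ be split by alarms into $P_0$ and $P_1$, with the marking $M_1$ between them, and let $\sigma\in[P_0]$. Suppose that the readout knows a sufficiently high truncation of $M_1$, a place $s$ and a state $q_2$ such that
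\begin{equation}\label{eq-drop}
q_2\approx_{M_1}q\sigma\quad\text{and}\quad(q_2,M_1\without s)\text{ is invariant in }N\without s .
\end{equation}
Then it can find a correct answer. Namely, deleting the tokens on $s$ turns $P_1$ into a process of $N\without s$, and any linearisation $\rho$ of $P_1$ is still a linearisation. The tracker for $N\without s$, started in $q_2$, returns a state $q'$ with $q'\approx_{M'\without s}q_2\rho$ in $N\without s$. Firing sequences of $N$ are firing sequences of $N\without s$, so $q'\approx_{M'}q_2\rho\approx_{M'}q\sigma\rho$.

If $S=\emptyset$, a sink-free process has no events, and we go directly to Step~3.

\smallskip\noindent\emph{Step 1: $k$-rooted sink-free processes.}
We use induction on $k$, for all nets with $|S|$ places at once. For $k=0$ there are no events. For $k>0$, apply Proposition~\ref{pr-stage} with $w=K|S|$. The readout obtains $q_1=q\sigma$ for some $\sigma\in[P_0]$. It also obtains $M_1-M$, which takes only finitely many values. So for large $\theta$ it knows $M_1$ up to any required truncation. Moreover, it sees whether some type occurs $k$ times among the minimal events of $P_1$.

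If none does, replace each transition $t$ of $N$ by one copy for each type of $t$, and let the automaton read each copy as $t$. This changes neither the places, nor the relations $\approx_M$, nor invariance. As a process of the new net, $P_1$ is $(k-1)$-rooted and sink-free, and $(q_1,M_1)$ is invariant. The tracker for $k-1$, started in $q_1$, gives the answer.

Otherwise $P_0$ is not $w$-bounded. Then some $\sigma_1\sigma_2\in[P_0]$ reaches, after $\sigma_1$, a marking $M''$ with $M''(s)\ge K$ for some $s$. By Observation~\ref{obs-states}(b) and Lemma~\ref{lem-sat}, the pair $(q\sigma_1,M''\without s)$ is invariant in $N\without s$. Applying Observation~\ref{obs-states}(b) in $N\without s$ and in $N$, we see that $s$ and $q_2=q\sigma_1\sigma_2$ satisfy (\ref{eq-drop}). The readout does not know this particular pair. However, it can test (\ref{eq-drop}) for every pair, using $q_1$ and $\min(M_1,K)$, and any pair that passes will do.

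\smallskip\noindent\emph{Step 2: sink-free processes.}
If $M(s)\ge K$ for some $s$, then (\ref{eq-drop}) holds with $P_0$ empty and $q_2=q$. So let $M(s)<K$ for all $s$. A transition with a preplace then labels fewer than $K|S|$ minimal events. If no transition without preplaces occurs more than $K|S|$ times, then $P$ is $K|S|$-rooted and Step~1 applies.

Otherwise, let such a transition $t$ occur $m>K|S|$ times. Declare all events with other labels to be alarms. Then $P_0$ consists of the $m$ occurrences of $t$, and $M_1=M+m\cdot\post t$ has at least $K$ tokens on a postplace $s$ of $t$. The readout knows $q_2=qt^m$ and the required truncation of $M_1$. By Lemma~\ref{lem-sat}, (\ref{eq-drop}) holds.

\smallskip\noindent\emph{Step 3: all processes.}
Declare the events without outputs to be alarms. The quiet part is sink-free, so we can track it. The events of the rest are pairwise unordered. They have a linearisation $\rho=t_1^{m_1}\cdots t_j^{m_j}$, for a fixed enumeration of $T$, and the census determines $h(\rho)$. Apply $h(\rho)$ to the state found for the quiet part. The result is correct by Observation~\ref{obs-states}(a).\qed
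\end{proof}

\begin{theorem}\label{thm-main}\rm
Let $N$ be a net, $M$ a marking and $f:\FS(N,M)\to V$, with $V$ finite.

Then $f$ is observable iff it is regular and invariant. Moreover, for a given automaton, one observer and one $\theta$ serve all markings $M$ for which the function computed is invariant, and the readout depends on $M$ only through $\min(M,\theta)$.
\end{theorem}
\begin{proof}
``$\Rightarrow$'': By Proposition~\ref{pr-easy}.

``$\Leftarrow$'': Let $f(\sigma)=\out(q_0\sigma)$, so that $(q_0,M)$ is invariant. A lifting of $\sigma$ is a linearisation of a lifting of a process $P$ with $\sigma\in[P]$. The tracker of Theorem~\ref{thm-track} returns a state $q'\approx_{M'}q_0\sigma$, and in particular $\out(q')=f(\sigma)$.\qed
\end{proof}

The construction is effective. Each upward closed set in Lemma~\ref{lem-sat} is the set of markings from which a net with finite control, running two copies of the automaton, can reach certain control states. Its minimal elements are computed by backward reachability \cite{ACJT96}. We claim no elementary bound on the number of colours, and we have not treated infinite runs.

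The proof of Proposition~\ref{pr-easy} does not use determinism to obtain regularity. This yields a determinisation result. Let a \emph{nondeterministic} observer have a set of possible outputs for each type, and let it \emph{accept} a process iff the census of some lifting, which now also counts these choices, lies in a given set.

\begin{corollary}\rm
Let $\mathcal L$ be a set of processes of $N$ from $M$ that is closed under swapping equivalence.

If $\mathcal L$ and its complement are accepted by nondeterministic observers, then membership in $\mathcal L$ is observable.
\end{corollary}
\begin{proof}
Membership is an invariant function of firing sequences. Its two preimages are disjoint languages of the kind considered in Proposition~\ref{pr-easy}, so it is regular. Apply Theorem~\ref{thm-main}.\qed
\end{proof}

Finally, we state the result in the form in which Zielonka's theorem is usually given, with a verdict that depends on the final state.

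\begin{corollary}\label{cor-final}\rm
Let $N$ be a net in which every transition has a postplace, and let $f:\FS(N,M)\to V$ be regular and invariant.

There is an observer such that, for every lifting of a firing sequence $\sigma$, the coloured marking reached determines $f(\sigma)$.
\end{corollary}
\begin{proof}
Take the observer of Theorem~\ref{thm-main}, and let each token also carry a census, initially zero. An event adds the censuses on its inputs and that of its own type. It gives the sum to one output, and zero to the others. The sum over all tokens present is the census of the run.\qed
\end{proof}

Given a distributed alphabet, take one place with one token for each agent, and let each letter be a transition that loops on the places of its agents. Then all words are firing sequences, equivalence is trace equivalence, and an observer is a deterministic asynchronous automaton. For these nets, Corollary~\ref{cor-final} is Zielonka's theorem.

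\end{document}
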